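# Embedding k-complexes in 2k-manifolds: a short proof by collapsing the complement of a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Skopenkov characterized the $k$-complexes that embed in a $(k-1)$-connected $2k$-manifold, for odd $k\ge3$, by a low-rank completion condition on intersection numbers in $\mathbb R^{2k}$. We give a short proof of this theorem and of its companions for $\mathbb Z$- and $\mathbb Z_2$-embeddings. The $(k-1)$-skeleton lies in a ball, and collapsing the complement of this ball to a point produces the required map to $\mathbb R^{2k}$. The proof uses no van Kampen obstruction, no finger moves and no Whitney trick, and it quotes only textbook facts.

## 1. The theorem, earlier proofs, and what is new

Let $K$ be a finite simplicial complex of dimension $k\ge1$. It has $n$ faces of dimension $k$, which we orient arbitrarily. The letters $\sigma,\tau$ always denote closed $k$-faces. Let $M$ be a compact $(k-1)$-connected PL $2k$-manifold, possibly with boundary. Coefficients are in $R=\mathbb Z_2$ or $R=\mathbb Z$; in the second case $M$ is oriented.

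A general position PL map $h:K\to M$ is an *$R$-embedding* if the intersection number $h\sigma\cdot h\tau\in R$ vanishes for all disjoint $\sigma,\tau$. An $n\times n$ matrix $A$ over $R$ is *compatible* with $K$ if there is a general position PL map $f:K\to\mathbb R^{2k}$ with
$$A_{\sigma\tau}=f\sigma\cdot f\tau\qquad\text{for all disjoint }\sigma,\tau .$$
A *Gram matrix* is a matrix $(y_\sigma\cdot y_\tau)$, where $y_\sigma\in H_k(M;R)$ and the product is the intersection form.

Recall two classical normal forms.

* A skew-symmetric form on $\mathbb Z^n$ is the orthogonal sum of a zero form and blocks $a_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The positive integers $a_1\mid a_2\mid\dots\mid a_t$ are unique and are called its *coefficients* [N, Theorem IV.1].
* A symmetric form over $\mathbb Z_2$ has *even type* if $x\cdot x=0$ for all $x$, and *odd type* otherwise. It is the orthogonal sum of a zero form and blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the even case, or blocks $(1)$ in the odd case [A].

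**Theorem** (Skopenkov [S]).

**(A)** *Let $k\ge3$ be odd and $M$ closed. Then $K$ PL embeds in $M$ if and only if some skew-symmetric integer matrix of rank at most $\operatorname{rk}H_k(M;\mathbb Z)$ is compatible with $K$.*

**(B)** *Let $k\ge3$ be odd, and let $m_1,\dots,m_s$ be the coefficients of the intersection form of $M$. Then $K$ PL embeds in $M$ if and only if some compatible skew-symmetric integer matrix has coefficients $a_1,\dots,a_t$ with $t\le s$ and $m_i\mid a_i$ for all $i\le t$.*

**(C)** *For any $k\ge1$, there is a $\mathbb Z_2$-embedding $K\to M$ if and only if some compatible symmetric matrix over $\mathbb Z_2$ has the same type as the mod $2$ intersection form of $M$ and no greater rank.*

**(D)** *For any $k\ge1$, there is an $R$-embedding $K\to M$ if and only if some Gram matrix is compatible with $K$. For $k\ge3$ and $R=\mathbb Z$, this is equivalent to PL embeddability.*

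Part (A) is the theorem in the abstract of [S]. Parts (A)–(D) contain Corollary 1.2 and Theorems 1.4 and 1.5 of [S]. Substituting the forms $(1)$ and $\operatorname{diag}(\pm1)$ in (D) gives Corollaries 1.3 and 1.6 there.

### Earlier proofs

The embeddability criterion for $M=S^{2k}$ is due to van Kampen, Shapiro and Wu [vK, Sh, W]; see [FKT, Me] for modern proofs. Harris [Har] and Johnson [J] developed obstructions for maps to manifolds, and Krushkal [K] related van Kampen's obstruction to intersection forms. Paták and Tancer [PT] proved a cohomological form of (D), with sufficiency for $k\ge3$. The matrix criteria for graphs are due to Fulek–Kynčl [FK] and Bikeev [B], following Schaefer–Štefankovič [SS].

The simplest proof of the whole theorem that I know is the one in [S]. It rests on two results quoted from the literature.

1. The intersection cochains of the maps in a homotopy class form exactly one equivariant cohomology class of the deleted product of $K$ [S, Lemmas 5.3 and 5.5]. Both halves are used: homotopy invariance of the class, and realization of coboundaries by finger moves.
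2. For $k\ge3$, $\mathbb Z$-embeddability implies embeddability [S, Theorem 2.3(a)]. The quoted proof uses the Whitney trick.

### What is new

The new step is Lemma 2, which makes result 1 unnecessary. To prove necessity, [S] homotopes the given map $h$, builds a second map by coning, compares their intersection cochains, and removes the error by finger moves. Here the required map is the composition
$$K\xrightarrow{\ h\ }M\longrightarrow M/(M\setminus U)=S^{2k},$$
where $U$ is an open ball containing the image of the $(k-1)$-skeleton. Its intersection numbers are exactly right, by a two-line computation. The only extra input is the existence of $U$, a classical fact that we prove in two paragraphs (Lemma 1).

For graphs, Bikeev [B] makes the same computation using a planar projection of a disc with bands. Remark 1.9(f) of [S] suggests that handle decompositions might extend his proof to higher dimensions. The collapse needs no decomposition of $M$. It treats all $k$, both rings, and manifolds with boundary at once.

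We also prove result 2 rather than quote it (§4). One application of the Hurewicz theorem per face replaces the Whitney trick.

The other ingredients are known. Lemma 3 is the construction used in [PT, B, S]. Step 2 in §4 is the coning trick of [vK, PWZ]. The algebraic criteria of §5 come from [B, S]. All of them are proved below.

## 2. Textbook tools

Using a collar, we take all maps and polyhedra to lie in the interior of $M$.

**General position** [RS, Ch. 5]. A point is *singular* for a map if another point has the same image. Consider a map from a compact polyhedron of dimension $d\le k$ to $M$ that is a PL embedding on a subpolyhedron $Q$. It can be approximated rel $Q$ by a PL map with finitely many singular points, and with none if $d<k$. Outside $Q$, this map can be made to miss a given polyhedron of dimension less than $2k-d$.

Every map of $K$ to a $2k$-manifold can be approximated by a *generic* map. This is a PL map whose only singularities are finitely many transversal double points, with both preimages in the interiors of $k$-faces.

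**Regular neighbourhoods** [RS, Ch. 3]. Any two regular neighbourhoods of a compact subpolyhedron are related by a PL homeomorphism of the ambient polyhedron. If $X\subset M$ collapses to $Y$, then a regular neighbourhood of $X$ is also one of $Y$. In particular, it is a ball if $Y$ is a point. If $u\ge0$ is a PL function on a compact polyhedron and $\varepsilon>0$ is small, then $\{u\le\varepsilon\}$ is a regular neighbourhood of $\{u=0\}$, with frontier $\{u=\varepsilon\}$.

**Intersection numbers** [D, VII.4 and VIII.13]. The number $a\cdot b\in R$ is defined for singular $k$-chains $a,b$ in an $R$-oriented $2k$-manifold whenever each misses the boundary of the other. It is bilinear, counts crossings with signs in general position, and gives the intersection form on cycles. It depends only on the parts of $a$ and $b$ near their common points. It is unchanged by small perturbations, and by adding to $a$ the boundary of a chain that misses $\partial b$ (or vice versa).

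Call a continuous map $h$ of $K$ *admissible* if $h\sigma\cap h\partial\tau=\varnothing$ for all disjoint $\sigma,\tau$. General position maps are admissible. Conversely, a close generic approximation of an admissible map has the same numbers $h\sigma\cdot h\tau$. So we may use admissible maps in the definitions of §1, and make them generic whenever convenient.

**Duality** [D, VIII.7]. For compact polyhedra $X_0\subset X$ in an oriented $M$,
$$H_k(M\setminus X_0,\,M\setminus X;\mathbb Z)\cong H^k_c(X\setminus X_0;\mathbb Z).$$
If $X\setminus X_0$ is an oriented $k$-manifold without boundary, this group has one summand $\mathbb Z$ for each component. The coordinates of a class are its intersection numbers with the components.

**Hurewicz theorem** [Hat, §4.2]. Since $M$ is $(k-1)$-connected, $\pi_k(M)\to H_k(M;\mathbb Z)$ is onto. If $k\ge2$, the pair $(M,W)$ is $(k-1)$-connected, and $W$ is simply connected, then $\pi_k(M,W)\to H_k(M,W;\mathbb Z)$ is an isomorphism.

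## 3. The Gram criterion

We show that maps $h:K\to M$ and pairs consisting of a map $f:K\to\mathbb R^{2k}$ and classes $y_\sigma\in H_k(M;R)$ can be obtained from each other so that
$$h\sigma\cdot h\tau=f\sigma\cdot f\tau+y_\sigma\cdot y_\tau\qquad\text{for all disjoint }\sigma,\tau. \tag{$*$}$$

An *open ball* means the interior of a PL $2k$-ball in $M$. The first lemma is an elementary case of engulfing; compare [PWZ].

**Lemma 1.** *Every compact polyhedron $P\subset\operatorname{Int}M$ of dimension less than $k$ lies in an open ball.*

*Proof.* If $X$ collapses to $Y$ and $Y$ lies in an open ball, then $X$ also lies in an open ball. Indeed, a small regular neighbourhood of $Y$ lies in the given ball, and a PL homeomorphism of $M$ carries it onto a regular neighbourhood of $X$.

Since $M$ is $(k-1)$-connected, the inclusion of $P$ extends to a map $F$ of the cone on $P$. Take $F$ to be PL with finitely many singular points. Slice the cone into levels parallel to its base. We may assume that no level other than the base contains two singular points: make the singular points off the base vertices of a subdivision, and reparametrize the cone by sliding them slightly towards the apex. Then $F$ is injective on each level. As the singular set is finite, we can cut the cone into finitely many thin layers on each of which $F$ is injective. Each layer collapses to its upper end. Descending from the apex, we conclude that the image of each layer lies in an open ball. The last layer contains $P$. ∎

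**Lemma 2.** *For every admissible $h:K\to M$ there are an admissible $f:K\to\mathbb R^{2k}$ and classes $y_\sigma$ satisfying $(*)$.*

*Proof.* Take $h$ generic. By Lemma 1, $h(K^{(k-1)})$ lies in an open ball $U$, which we identify piecewise linearly with $\mathbb R^{2k}$. Let
$$p:M\to U\cup\{\infty\}=S^{2k}$$
be the identity on $U$ and send everything else to $\infty$. Give the sphere the orientation of $U\subset M$, and put $f=p\circ h$. This map is admissible because each $h\partial\tau$ lies in $U$.

Let $c_\sigma$ be a cone in $U$ over $h\partial\sigma$, so that $\partial c_\sigma=h\partial\sigma=f\partial\sigma$. For a generic apex, $c_\sigma$ misses $h\partial\tau$ for all $\tau$ disjoint from $\sigma$, since $k+(k-1)<2k$. Define
$$y_\sigma=[h\sigma-c_\sigma]\in H_k(M;R).$$
The corresponding cycles $f\sigma-c_\sigma$ have zero intersection numbers, because $H_k(S^{2k};R)=0$. So for disjoint $\sigma,\tau$, bilinearity gives
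$$
\begin{aligned}
h\sigma\cdot h\tau-y_\sigma\cdot y_\tau&=h\sigma\cdot c_\tau+c_\sigma\cdot h\tau-c_\sigma\cdot c_\tau,\\
f\sigma\cdot f\tau-0&=f\sigma\cdot c_\tau+c_\sigma\cdot f\tau-c_\sigma\cdot c_\tau .
\end{aligned}
$$
The right-hand sides are equal, since the cones lie in $U$ and $p$ is the identity over $U$. This is $(*)$. After a small perturbation, $f$ misses a point of $S^{2k}$ and so maps to $\mathbb R^{2k}$. ∎

**Lemma 3.** *For every admissible $f:K\to\mathbb R^{2k}$ and all classes $y_\sigma$ there is an admissible $h:K\to M$ satisfying $(*)$.*

*Proof.* The group $H_{k-1}(M;\mathbb Z)$ has no torsion, so every class in $H_k(M;\mathbb Z_2)$ lifts to $\mathbb Z$. Hence, for either ring, the Hurewicz theorem represents $y_\sigma$ by a PL map $s_\sigma:S^k\to M$. Choose an open ball missing these spheres. Take $f$ generic and regard it as a map into this ball, preserving orientation.

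The polyhedron $P=f(K^{(k-1)})$ has codimension at least $2$. So we can join an interior point of $f\sigma$ to $s_\sigma$ by a path missing $P$. Change $f$ on a small disc in $\sigma$ by adding $s_\sigma$ along this path, as in the addition of homotopy classes. Doing this for all $\sigma$ gives an admissible map $h$. The chain $h\sigma$ differs from $f\sigma+s_\sigma$ by the boundary of a chain missing $P$. As the spheres miss $fK$, for disjoint $\sigma,\tau$ we get
$$h\sigma\cdot h\tau=(f\sigma+s_\sigma)\cdot(f\tau+s_\tau)=f\sigma\cdot f\tau+y_\sigma\cdot y_\tau .\qquad∎$$

By Lemmas 2 and 3, an $R$-embedding exists if and only if there are $f$ and $y_\sigma$ with $y_\sigma\cdot y_\tau=-f\sigma\cdot f\tau$ for all disjoint $\sigma,\tau$. Composing $f$ with a reflection removes the sign. This proves the first assertion of (D).

## 4. From $\mathbb Z$-embeddings to embeddings

An embedding is a $\mathbb Z$-embedding. The following classical converse therefore completes the proof of (D).

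**Lemma 4.** *If $k\ge3$ and there is a $\mathbb Z$-embedding $h:K\to M$, then $K$ PL embeds in $M$.*

*Proof.* **Step 1: separating disjoint faces.** Take $h$ generic and fix $\sigma$. Let $X$ be the union of the sets $h\tau$ over all $\tau$ disjoint from $\sigma$, and let $W=M\setminus X$. By general position, the pair $(M,W)$ is $(k-1)$-connected. Since $k\ge3$ and $M$ is simply connected, so is $W$. Thus $\pi_k(M,W)\cong H_k(M,W;\mathbb Z)$.

We claim that $h|_\sigma:(\sigma,\partial\sigma)\to(M,W)$ represents zero. Let $X_0\subset X$ consist of the images of the boundaries of these faces $\tau$, together with the double points of $h$ restricted to their union. Then $h\sigma$ misses $X_0$. The set $X\setminus X_0$ is an oriented $k$-manifold with one component for each $\tau$, namely an open $k$-simplex with finitely many punctures. By duality, the class of $h\sigma$ in $H_k(M\setminus X_0,W;\mathbb Z)$ has coordinates $h\sigma\cdot h\tau=0$. So it vanishes there, and hence in $H_k(M,W;\mathbb Z)$.

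We can therefore redefine $h$ on the interior of $\sigma$ so that $h\sigma\subset W$. Now $h\sigma$ misses $h\tau$ for every $\tau$ disjoint from $\sigma$, and pairs not involving $\sigma$ are unaffected. Make $h$ generic again, by a perturbation small enough to keep disjoint images disjoint. It is still a $\mathbb Z$-embedding, so we can repeat the argument for each face in turn. In the end, disjoint $k$-faces have disjoint images.

**Step 2: removing the remaining double points.** Let $h(a)=h(b)$ with $a\ne b$. Then $a$ and $b$ are interior points of $k$-faces, possibly equal, with a common vertex $v$. After a small PL reparametrization inside these faces, $J=[a,v]\cup[v,b]$ is an arc containing no other singular point. Its image is a simple closed curve. Since $M$ is simply connected and $2+k<2k$, this curve bounds an embedded PL disc $D$ with $h^{-1}D=J$.

Choose a PL function $u\ge0$ on $M$ with zero set $D$. For small $\varepsilon$, the set $B=\{u\le\varepsilon\}$ is a ball containing no other double point. Its preimage $N=\{u\circ h\le\varepsilon\}$ is a regular neighbourhood of $J$ in $K$, with frontier $L=h^{-1}\partial B$.

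The neighbourhood $N$ is PL homeomorphic to a cone with base $L$. By uniqueness, it suffices to check this for one regular neighbourhood of $J$. Realize $K$ linearly in a Euclidean space with $v=0$, and let $d:K\to\mathbb R$ be the distance to $J$ in the maximum norm. This function is PL. Since $tJ\subset J$, it satisfies $d(tx)\le t\,d(x)$ for $0\le t\le1$ and $x$ in the star of $v$. For small $\delta$, the set $\{d\le\delta\}$ lies in the open star of $v$, and each segment from $v$ to its link meets $\{d=\delta\}$ exactly once. So $\{d\le\delta\}$ is a cone on its frontier.

The ball $B$ is a cone on $\partial B$. Replace $h|_N$ by the cone on the embedding $h|_L:L\to\partial B$. The new map embeds $N$ in $B$. On $K\setminus N$ it is unchanged and misses $B$. We have removed one double point and created none. Repeating this gives a PL embedding. ∎

## 5. Recognizing Gram matrices

Let $H$ be $H_k(M;R)$ modulo the radical of the intersection form. It is a free $R$-module of finite rank $r$. A matrix $A$ is a Gram matrix exactly when there is a form-preserving homomorphism $(R^n,A)\to H$. In that case $\operatorname{rk}A\le r$.

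**Proof of (A) and (B).** Here $R=\mathbb Z$ and $k$ is odd, so all Gram matrices are skew-symmetric. Take a normal form basis $p_1,q_1,\dots,p_s,q_s$ of $H$, with $p_i\cdot q_i=m_i$. Let $A$ be skew-symmetric with coefficients $a_1,\dots,a_t$. Take a normal form basis for $A$, consisting of pairs $e_i,e_i'$ with $A(e_i,e_i')=a_i$ and a basis of the radical.

If $t\le s$ and $m_i\mid a_i$ for all $i\le t$, then
$$e_i\mapsto p_i,\qquad e_i'\mapsto (a_i/m_i)\,q_i,\qquad\text{radical}\mapsto0$$
preserves the forms, so $A$ is a Gram matrix. For closed $M$, Poincaré duality gives $m_i=1$ for all $i$ and $r=\operatorname{rk}H_k(M;\mathbb Z)$. The Gram matrices are then exactly the skew-symmetric matrices of rank at most $r$, and (D) gives (A).

For (B), it remains to show that a Gram matrix $A$ has $m_i\mid a_i$. In the chosen bases write $A=Y^TQY$, where $Q$ is the matrix of the form on $H$, and reduce modulo $m_i$. Then $Q$ has at most $2i-2$ nonzero columns. So the column group of $Y^TQ$, and hence each of its subgroups, can be generated by $2i-2$ elements. This group contains the column group of $A$, which contains a copy of $(a_i\mathbb Z_{m_i})^{2i}$ because $a_1,\dots,a_i$ divide $a_i$. A sum of $2i$ copies of a nonzero cyclic group needs $2i$ generators. Hence $a_i\mathbb Z_{m_i}=0$, that is, $m_i\mid a_i$. ∎

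**Proof of (C).** Suppose that a compatible symmetric matrix $A$ has the type of $H$ and rank at most $r$. Send the blocks of its normal form to distinct blocks of $H$, and its radical to zero. This shows that $A$ is a Gram matrix, so (D) gives a $\mathbb Z_2$-embedding.

Conversely, given a $\mathbb Z_2$-embedding, (D) provides a compatible Gram matrix $A=(y_\sigma\cdot y_\tau)$, of rank at most $r$. It has the type of $H$ unless $H$ is odd and $A$ is even. In that case all $y_\sigma$ lie in the kernel of the nonzero linear functional $y\mapsto y\cdot y$ on $H$, so $\operatorname{rk}A\le r-1$. Change one diagonal entry of $A$ to $1$. The new matrix is odd and has rank at most $r$. It is still compatible, because compatibility does not involve the diagonal. ∎
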